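\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\TT{\mathcal T}
\def\mmod{\mathrm{{-}mod}}
\def\xra{\xrightarrow}
\def\bul{\bullet}
\def\Lotimes{\otimes^L}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Perf}{Perf}

\begin{document}

\title[Regular subcategories on affine schemes]
{Regular subcategories on affine schemes: an elementary proof of the Elagin--Lunts theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

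\begin{abstract}
Let $X$ be a connected affine Noetherian scheme. By a theorem of Elagin and Lunts, a non-zero strongly generated thick subcategory of $D^b(\coh X)$ is the whole category. We give a short self-contained proof, which uses only free resolutions, the axioms of a triangulated category and Nakayama's lemma. The same proof works for commutative coherent rings.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{EL} A.\,Elagin and V.\,Lunts described the thick subcategories of the bounded derived category of an affine scheme that are \emph{regular}, that is, have a strong generator in the sense of \cite{BVdB} (see Section~\ref{section_regular}). The aim of this note is to give a simpler proof of their main result \cite[Theorem 1.1]{EL}.

\begin{theorem}
\label{theorem_1}
{\rm (see Theorem~\ref{theorem_main})}
Suppose that the spectrum $X$ of a commutative Noetherian ring $R$ is connected. If a non-zero thick subcategory $\TT\subset D^b(\coh X)$ is regular, then it coincides with $D^b(\coh X)$.
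\end{theorem}

Two special cases were known before \cite{EL}. The case $\Perf(R)\subset\TT$ is due to S.\,Oppermann and J.\,\v S\v tov\'\i\v cek \cite[Theorem 2]{OS}, and the case $\TT\subset\Perf(R)$ is due to J.\,Steen and G.\,Stevenson \cite[Theorem 3.1]{SS}. Later P.\,Lank and N.\,Olander \cite[Theorem 1.1]{LO} found an elementary proof of the first case, valid on any Noetherian scheme. The difficulty in general is that $\TT$ is not known beforehand to contain any non-zero perfect complex, or any non-zero module.

The only earlier proof of the full statement that we know of is the one in \cite{EL}. There $\TT$ is enlarged, by means of infinite direct sums, to a subcategory of $D^+_{\coh}(X)$. A version of Brown representability and a homotopy colimit argument show that the inclusion of this subcategory has a right adjoint. Its orthogonal is shown to vanish by a lemma on supports, which is proved using completions and dualizing complexes. Finally, a theorem on compact objects is used to return to $\TT$.

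None of these steps is needed below. Call an ideal $I\subset R$ \emph{good} if $\TT$ contains all finitely generated $R/I$-modules. We show that $I$ is good as soon as some object of $\TT$ has a morphism to $R/I$ which is surjective on $H^0$. Removing generators of cohomology one at a time, we deduce that the cohomology of any object of $\TT$ is killed by a good ideal. Since $\TT$ is regular, a single good ideal $K$ serves for all objects. But $R/K^2$ is one of these objects. Hence $K=K^2$, so $K$ is $R$ or $0$, and these are the two cases $\TT=0$ and $\TT=D^b(\coh X)$. Prime ideals and chain conditions play no role here, and so the theorem extends to coherent rings, see Remark~\ref{remark_coherent}.

Several ingredients are borrowed, although we prove all that we use. The degree estimate in Lemma~\ref{lemma_kill}, and its use together with approximation by perfect complexes, are variants of \cite[Lemma 3.3 and Proposition 3.4]{LO}; killing a morphism by successive cones is a standard device, cf.\ \cite[Section 2]{BVdB}. Splitting a module off a derived tensor product is familiar for residue fields, cf.\ \cite{Ne}. A related result is the classification, by H.\,Matsui and R.\,Takahashi \cite{MT}, of thick tensor ideals in $D^-(R\mmod)$ generated by bounded complexes. The final step, where powers of an annihilator are forced to stabilize, appears for subcategories of $\Perf(R)$ in \cite[Section 3]{SS} and in the first proof of \cite[Theorem 3.3]{EL}. In both places it relies on the Hopkins--Neeman classification of thick subcategories. What we add is Lemma~\ref{lemma_cyclic} and Proposition~\ref{prop_good}, which replace that classification and apply to any regular thick subcategory of $D^b(\coh X)$.

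Section~\ref{section_prelim} fixes notation and lists the standard facts we need. The proof occupies Section~\ref{section_proof}.

\section{Notation and background material}
\label{section_prelim}

\subsection{Categories}
\label{section_categories}
We fix a commutative Noetherian ring $R$, put $X=\Spec R$ and identify $\coh X$ with the category $R\mmod$ of finitely generated $R$-modules. All our objects lie in
$$D:=D^-(R\mmod).$$
We regard $R\mmod$ and $D^b(R\mmod)$ as strictly full subcategories of $D$, and write $H^{\bul}(E)=\oplus_i H^i(E)$. The symbols $D^{\le a}$, $D^{<a}$, $D^{\ge a}$ stand for the full subcategories of objects whose cohomology is concentrated in the indicated degrees. One has
\begin{equation}
\label{eq_vanishing}
\Hom(A,B)=0\quad\text{for } A\in D^{<a},\ B\in D^{\ge a}.
\end{equation}
Also $\Hom(R,E)=H^0(E)$ for $E\in D$, and for $E\in D^{\le 0}$ there is a canonical morphism $E\to H^0(E)$ inducing the identity on $H^0$.

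Every object of $D^{\le a}$ is isomorphic to a complex of free modules of finite rank placed in degrees $\le a$. Therefore the derived tensor product $\Lotimes$ over $R$ is defined on $D$, and
\begin{equation}
\label{eq_tensor}
A\Lotimes B\in D^{\le a+b}\quad\text{for } A\in D^{\le a},\ B\in D^{\le b}.
\end{equation}

\subsection{Thick and regular subcategories}
\label{section_regular}
By a \emph{thick} subcategory we mean a strictly full triangulated subcategory closed under direct summands.

We use the notation of \cite{EL} for generation. Given $G\in D^b(R\mmod)$, the class $[G]_0$ consists of finite direct sums of shifts of $G$. An object $F$ belongs to $[G]_k$, $k\ge 1$, if it fits into a distinguished triangle
\begin{equation}
\label{eq_triangle}
F_{k-1}\xra{i} F\xra{q} F_0\to F_{k-1}[1],\qquad F_{k-1}\in [G]_{k-1},\ F_0\in [G]_0.
\end{equation}
Direct summands of objects of $[G]_k$ form the class $\langle G\rangle_k$. A thick subcategory $\TT\subset D^b(R\mmod)$ is \emph{regular} if $\TT=\langle G\rangle_n$ for some $G\in\TT$ and $n\ge 0$.

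\begin{lemma}
\label{lemma_standard}
Let $\TT\subset D^b(R\mmod)$ be a thick subcategory and $E,G\in D^b(R\mmod)$.
\begin{enumerate}
\item If all modules $H^i(E)$ lie in $\TT$, then $E\in\TT$.
\item If $E\in\TT$ and $P$ is a bounded complex of free modules of finite rank, then $E\Lotimes P\in\TT$.
\item If an ideal $J$ kills $H^{\bul}(G)$, then $J^{k+1}$ kills $H^{\bul}(F)$ for all $F\in\langle G\rangle_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Canonical truncations present $E$ as a finite iterated extension of the objects $H^i(E)[-i]$, which gives (1). Stupid truncations of $P$ present $E\Lotimes P$ as a finite iterated extension of shifts of $E$, which gives (2). In (3) we may assume that $F\in[G]_k$, and the claim follows by induction from the cohomology sequence of~\eqref{eq_triangle}.
\end{proof}

\section{Regular subcategories of $D^b(R\mmod)$}
\label{section_proof}

It costs nothing to allow $X$ to be disconnected (cf.\ \cite[Corollary 3.13]{EL}), so we prove Theorem~\ref{theorem_1} in the following form.

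\begin{theorem}
\label{theorem_main}
For any regular thick subcategory $\TT\subset D^b(R\mmod)$ there is an idempotent $e\in R$ such that
$$\TT=\{E\in D^b(R\mmod)\mid e\cdot H^{\bul}(E)=0\}.$$
In particular, if $X$ is connected then $\TT$ is either $0$ or $D^b(R\mmod)$.
\end{theorem}

From now on we fix $\TT=\langle G\rangle_n$ and an integer $w\ge 1$ such that the cohomology of $G$ is concentrated in $w$ consecutive degrees.

\begin{definition}
An ideal $I\subset R$ is \emph{good} if every $M\in R\mmod$ with $IM=0$ belongs to $\TT$.
\end{definition}

The unit ideal is good. A product of good ideals $I$ and $J$ is good: if $IJM=0$, then the outer terms of the exact sequence $0\to JM\to M\to M/JM\to 0$ are killed by $I$ and $J$ respectively, so $M\in\TT$.

The theorem will follow quickly from

\begin{prop}
\label{prop_good}
For any $E\in\TT$ the module $H^{\bul}(E)$ is killed by a good ideal.
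\end{prop}

We need two lemmas. The point of the first one is that the bound on $N'$ is the same for all $F\in\langle G\rangle_k$.

\begin{lemma}
\label{lemma_kill}
Let $f\colon F\to N$ be a morphism with $F\in\langle G\rangle_k$ and $N\in D^{\ge a}$. Then there is a morphism $g\colon N\to N'$ such that
$$gf=0,\qquad \Cone(g)\in\TT,\qquad N'\in D^{\ge a-(k+1)w}.$$
\end{lemma}
\begin{proof}
Extending $f$ by zero to a complementary summand, we may assume that $F\in[G]_k$. We use induction on $k$.

Let $k=0$, so that $F$ is a finite sum of shifts of $G$. Write $F=F'\oplus F''$, where $F''$ collects the shifts lying in $D^{<a}$. Then $f|_{F''}=0$ by~\eqref{eq_vanishing}. Each of the remaining shifts has non-zero cohomology in some degree $\ge a$, hence $F'\in D^{\ge a-w+1}$. Define $g$ by the distinguished triangle
$$F'\xra{f|_{F'}} N\xra{g} N'\to F'[1].$$
Then $gf=0$, $\Cone(g)\simeq F'[1]\in\TT$ and $N'\in D^{\ge a-w}$.

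Let $k\ge 1$ and take a triangle~\eqref{eq_triangle}. The induction hypothesis applied to $fi$ gives $g_1\colon N\to N_1$ with $g_1fi=0$, $\Cone(g_1)\in\TT$ and $N_1\in D^{\ge a-kw}$. Thus $g_1f=f_0q$ for some $f_0\colon F_0\to N_1$. The case $k=0$ applied to $f_0$ gives $g_0\colon N_1\to N'$ with $g_0f_0=0$, $\Cone(g_0)\in\TT$ and $N'\in D^{\ge a-(k+1)w}$. Put $g=g_0g_1$. Then $gf=g_0f_0q=0$, and $\Cone(g)\in\TT$ by the octahedral axiom.
\end{proof}

\begin{lemma}
\label{lemma_cyclic}
Let $I\subset R$ be an ideal. Suppose there exist $E\in\TT$ and a morphism $\pi\colon E\to R/I$ such that $H^0(\pi)$ is surjective. Then $I$ is good.
\end{lemma}
\begin{proof}
Take $M\in R\mmod$ with $IM=0$ and let $p$ be the composition
$$E\Lotimes M\xra{\pi\otimes 1}(R/I)\Lotimes M\to H^0\bigl((R/I)\Lotimes M\bigr)=M/IM=M.$$
As $H^0(\pi)$ is surjective, there is $s\colon R\to E$ such that $\pi s$ is the quotient map $R\to R/I$. The endomorphism $p\circ(s\otimes 1)$ of the module $M=R\Lotimes M$ induces the identity on $H^0$, so it is the identity. Thus $p$ is a split epimorphism.

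Choose a resolution $P$ of $M$ by free modules of finite rank, and let $P_m\subset P$ be the subcomplex formed by the terms of degree $\ge -m$. We get a distinguished triangle
$$E\Lotimes P_m\xra{u} E\Lotimes M\to C\to (E\Lotimes P_m)[1],\qquad C=E\Lotimes (P/P_m).$$
By~\eqref{eq_tensor} we can fix $m$ so large that $C\in D^{<-(n+1)w}$. By Lemma~\ref{lemma_standard}(2) we have $E\Lotimes P_m\in\TT=\langle G\rangle_n$. So Lemma~\ref{lemma_kill}, applied to $f=pu$ with $k=n$ and $a=0$, gives $g\colon M\to N'$ such that
$$gpu=0,\qquad \Cone(g)\in\TT,\qquad N'\in D^{\ge -(n+1)w}.$$
Now $gp$ factors through $C$, and $\Hom(C,N')=0$ by~\eqref{eq_vanishing}. Hence $gp=0$, and therefore $g=0$ because $p$ splits. It follows that $M[1]$ is a direct summand of $\Cone(g)$, whence $M\in\TT$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_good}]
Let $r_i(E)$ be the least number of generators of the module $H^i(E)$. We use induction on $r(E)=\sum_i r_i(E)$. If $r(E)=0$, take the unit ideal.

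Otherwise we may assume, after a shift, that $E\in D^{\le 0}$ and $H^0(E)\ne 0$. Choose $r_0(E)$ generators of $H^0(E)$ and let $L\subset H^0(E)$ be the submodule spanned by all of them but one. Then $H^0(E)/L\simeq R/I$ for some ideal $I$. Lemma~\ref{lemma_cyclic}, applied to the composition
$$\pi\colon E\to H^0(E)\to R/I,$$
shows that $I$ is good. In particular $R/I\in\TT$, and so $E':=\Cone(\pi)[-1]\in\TT$. The cohomology sequence gives
$$H^0(E')\simeq L,\qquad H^i(E')\simeq H^i(E)\quad\text{for } i\ne 0.$$
Thus $r(E')<r(E)$, and by induction some good ideal $I'$ kills $H^{\bul}(E')$. Since $I\cdot H^0(E)\subset L$, the good ideal $I'I$ kills $H^{\bul}(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
By Proposition~\ref{prop_good} some good ideal $J$ kills $H^{\bul}(G)$. The ideal $K=J^{n+1}$ is also good, and
\begin{equation}
\label{eq_K}
\TT=\{E\in D^b(R\mmod)\mid K\cdot H^{\bul}(E)=0\}.
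\end{equation}
Indeed, the inclusion $\subset$ is Lemma~\ref{lemma_standard}(3), and the inclusion $\supset$ follows from Lemma~\ref{lemma_standard}(1) because $K$ is good.

The ideal $K^2$ is good as well, so $R/K^2\in\TT$. By~\eqref{eq_K} this module is killed by $K$, that is, $K=K^2$. Since $K$ is finitely generated, Nakayama's lemma \cite[Corollary 2.5]{AM} provides $e\in K$ with $(1-e)K=0$. Then $e^2=e$ and $K=Re$, which proves the first assertion. If $X$ is connected, then either $e=1$ and $\TT=0$, or $e=0$ and $\TT=D^b(R\mmod)$.
\end{proof}

\begin{remark}
\label{remark_coherent}
Theorem~\ref{theorem_main} holds for any commutative coherent ring $R$, if $R\mmod$ denotes the abelian category of finitely presented modules. One only has to read ``ideal'' as ``finitely generated ideal'' throughout. Indeed, every object of $R\mmod$ is a quotient of a free module of finite rank, so the facts in Section~\ref{section_categories} remain true. If $M\in R\mmod$ and $J$ is a finitely generated ideal, then $JM$ is the image of a map $M^{\oplus t}\to M$ and so lies in $R\mmod$. The ideal $I$ in the proof of Proposition~\ref{prop_good} is the kernel of a morphism $R\to H^0(E)/L$ in $R\mmod$, hence is finitely generated. All other ideals that we construct are finite products of such ideals.
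\end{remark}

\end{document}
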